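\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz-cd}
\usepackage[margin=1in]{geometry}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\CAT}{\mathbf{Cat}}
\newcommand{\Corr}{\mathrm{Corr}}
\newcommand{\BC}{\mathrm{BC}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\adj}{\mathrm{adj}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Tw}{Tw}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
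\newtheorem{construction}[subsubsection]{Construction}
\newtheorem{notation}[subsubsection]{Notation}
\newtheorem{remark}[subsubsection]{Remark}

\title[The universal property of higher correspondences]{A short proof of the universal property of higher categories of correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Stefanich's theorem that functors out of the $(\infty,n)$-category of correspondences of $\C$ are the same as functors out of $\C$ satisfying the left $(n-1)$-fold Beck-Chevalley condition. The case $n=2$ is proved along the way. One elementary property of corepresentable functors supplies base change, the bivariant Yoneda lemma, and the input for the induction on $n$. No auxiliary universal $2$-category is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A sheaf theory with pushforwards, pullbacks and base change can be packaged as a functor out of a higher category of correspondences. Such a functor involves infinitely many coherences. In practice it is obtained from a universal property, which replaces them by a list of invertibility conditions. The purpose of this paper is to give a short proof of that universal property in every categorical dimension.

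Throughout, $n$-category means $(\infty,n)$-category, and $\C$ is a category with pullbacks.

\subsection{The $2$-category of correspondences}

The $2$-category $2\Corr(\C)$ has the objects of $\C$ as objects, spans as morphisms, and maps of spans as $2$-cells. It receives a functor $\iota$ from $\C$. The first case of the universal property reads as follows.

\begin{theorem}\label{thm two}
For every $2$-category $\D$, restriction along $\iota$ identifies the space of functors $2\Corr(\C)\to\D$ with the space of functors $\C\to\D$ satisfying the left Beck-Chevalley condition.
\end{theorem}

For ordinary bicategories this is recorded in \cite{Hermida}. The homotopical statement appears in \cite{GR}, with a simplicial proof, and it has since been proved in three other ways.
\begin{itemize}
\item Macpherson \cite{Mac} proves a bivariant Yoneda lemma and defines the $2$-category as the image of the resulting embedding. He extends functors by a Kan extension formula. To obtain uniqueness he carries this out in families, using a Grothendieck construction for $2$-categories.
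\item Stefanich \cite{Ste} builds an abstract universal $2$-category from the walking adjunction. He computes its Hom functor by means of two-sided fibrations and diagonal bimodules, and compares the result with spans.
\item Cnossen, Lenz and Linskens \cite{CLL}, whose theorem is more general, also start from an abstract universal $2$-category. They prove a recognition principle for it, construct free adjointable functors using parametrized category theory, and identify these with the Hom functors of the $2$-category of spans. The same scheme is followed for a related problem in \cite{CKN}.
\end{itemize}

Our argument is closest to Macpherson's. Proposition \ref{prop yoneda} is a form of his bivariant Yoneda lemma, and the functor $E$ in lemma \ref{lem cat valued} is his extension formula. The lemma is also the hypothesis of the recognition principle of \cite{CLL}. We make two simplifications.
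\begin{itemize}
\item For $\Cat$-valued functors, the ordinary Yoneda lemma shows at once that $E$ is inverse to restriction \emph{on both sides}. Arbitrary targets follow by embedding them in presheaves. This removes the abstract universal $2$-category, the walking adjunction, the recognition principle, and the Grothendieck construction for $2$-categories.
\item We do not construct a separate model of the Hom functor of $2\Corr(\C)$, so there is no coherent comparison to make. What we need about this functor (proposition \ref{prop core}) comes down to the fact that composing a span with an arrow of $\C$ does not change its left leg.
\end{itemize}
Proposition \ref{prop core} is a form of generic factorization in the sense of Diers and Weber. Walker \cite{Walker} used generic cells in a different way to avoid coherence computations for ordinary bicategories of spans.

\subsection{The $n$-category of correspondences}

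For $n\geq 3$, the $n$-category $n\Corr(\C)$ is obtained by applying $(n-1)\Corr$ to each Hom category of $2\Corr(\C)$. It receives a functor $\iota^n$ from $\C$. Our goal is the following result, which is theorem 4.2.6 of \cite{Ste}.

\begin{theorem}\label{thm main}
Let $n\geq 2$ and let $\D$ be an $n$-category. Restriction along $\iota^n$ identifies the space of functors $n\Corr(\C)\to\D$ with the space of functors $\C\to\D$ satisfying the left $(n-1)$-fold Beck-Chevalley condition.
\end{theorem}

For $n>2$ the proof in \cite{Ste} is the only one we know; later work such as \cite{BMambi} and \cite{GHS} quotes it. We keep Stefanich's idea of inducting through Hom categories, and replace both of his supporting arguments. The computation in a free category with pullbacks becomes another application of proposition \ref{prop core}. The analysis of relative pushouts of algebras over an operad becomes the observation that a limit of monomorphisms is a monomorphism.

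The symmetric monoidal form of the theorem follows as corollary \ref{cor monoidal}. We do not treat the separate theorem of \cite{Ste} on extending functors to presheaves on $\C$.

\subsection{Organization}

Section \ref{sec adj} expresses adjointability in terms of fibrations. Section \ref{sec two} proves theorem \ref{thm two}, and section \ref{sec higher} deduces theorem \ref{thm main}.

\subsection{Conventions and notation}\label{conventions}

We assume that $\C$ and $\D$ are small, which can be arranged by enlarging the universe. We write $n\Cat$ for the category of small $n$-categories and $\CAT$ for the $2$-category of small categories. Hom objects are denoted $\D(x,y)$, mapping spaces $\Map$, functor $2$-categories $\Fun$, and their Hom categories $\Nat$. The opposite of a $2$-category reverses its $1$-morphisms. An \emph{embedding} of spaces is the inclusion of a union of components. A morphism is an \emph{epimorphism} if precomposition with it is an embedding on all mapping spaces.

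From \cite{Ste} we take only the definitions that enter the statement, and the fact that they are well posed. Apart from the basic theory of fibrations and relative Kan extensions in \cite{HTT}, we use four general results.
\begin{enumerate}[(A)]
\item \emph{Straightening} (\cite{HTT} section 3.2, \cite{GHN} section 6). Unstraightening $Y\mapsto\int Y$ is an equivalence from $\Fun(\C,\CAT)$ to the $2$-category of cocartesian fibrations over $\C$, functors over $\C$ preserving cocartesian arrows, and transformations over $\C$.
\item \emph{The Yoneda lemma} (\cite{Hin1} section 6; see also \cite{Hin2}, \cite{BMyon}). A small $2$-category $\A$ has a Hom functor $\A^\op\times\A\to\CAT$, and a functor $F:\A\to\B$ induces a transformation $\A(-,-)\to\B(F-,F-)$. For $G:\A\to\CAT$, evaluation at $\id_a$ is an equivalence $\Nat(\A(a,-),G)\to G(a)$. The two sides are equivalent as functors of $a\in\A$ and $G\in\Fun(\A,\CAT)$. In particular the Yoneda embedding is fully faithful.
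\item \emph{The end formula} (\cite{GHN} section 5). For functors $A,D$ from a small category $I$ to a category, $\Map(A,D)$ is the limit of the spaces $\Map(A(x),D(x'))$, indexed by the twisted arrows $x\to x'$ of $I$.
\item \emph{Enriched categories} (\cite{GH}, \cite{HaugRect}). For a space $O$, let $\Delta^\op_O\to\Delta^\op$ be the left fibration classified by $[m]\mapsto O^{m+1}$. An $n$-category $\A$ with space of objects $O$ determines a functor
\[
\underline\A:\Delta^\op_O\to(n-1)\Cat,\qquad (x_0,\dots,x_m)\mapsto\prod_{i=1}^m\A(x_{i-1},x_i).
\]
The space of functors $\A\to\D$ inducing a given map $u$ on objects is $\Map(\underline\A,u^*\underline\D)$.
\end{enumerate}

\section{Adjointable functors and fibrations}\label{sec adj}

This section collects standard material. In \ref{sub BC} we recall the Beck-Chevalley condition, and in \ref{sub fib} we restate it in terms of cartesian and cocartesian arrows.

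\subsection{The Beck-Chevalley condition}\label{sub BC}

We write $\beta^R$ for a right adjoint of a morphism $\beta$, and $\epsilon_\beta$ for the counit.

\begin{definition}
A commutative square
\begin{equation}\label{eq square}
\begin{tikzcd}
d' \arrow[r,"\alpha'"] \arrow[d,"\beta'"'] & d \arrow[d,"\beta"]\\
e' \arrow[r,"\alpha"'] & e
\end{tikzcd}
\end{equation}
in a $2$-category is \emph{vertically right adjointable} if $\beta$ and $\beta'$ have right adjoints and the \emph{mate} $\alpha'\beta'^R\to\beta^R\alpha$ is invertible. Here the mate is the $2$-cell adjoint to $\beta\alpha'\beta'^R\simeq\alpha\beta'\beta'^R\to\alpha$. The square is \emph{right adjointable} if both it and its transpose are vertically right adjointable. A functor out of $\C$ satisfies the \emph{left Beck-Chevalley condition}, or \emph{is BC}, if it takes pullback squares to right adjointable squares.
\end{definition}

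Since pullback squares are closed under transposition, it is enough to check vertical adjointability. A BC functor takes every arrow to a left adjoint.

\begin{definition}
A transformation $\phi:Y\to Y'$ between BC functors $\C\to\CAT$ is \emph{adjointable} if the mate $\phi_sY(g)^R\to Y'(g)^R\phi_d$ is invertible for every $g:s\to d$. Let $\BC(\C)\subset\Fun(\C,\CAT)$ be the sub-$2$-category consisting of BC functors, adjointable transformations, and all $2$-cells between these. We write $\Nat^\adj$ for its Hom categories.
\end{definition}

\begin{lemma}\label{lem restrict}
If $F:\C\to\A$ is BC, then $F^*:\Fun(\A,\CAT)\to\Fun(\C,\CAT)$ factors through $\BC(\C)$.
\end{lemma}
\begin{proof}
Functors preserve adjunctions and mates, so $GF$ is BC for every $G:\A\to\CAT$. Let $\phi:G\to G'$ be a transformation and let $\ell\dashv r$ be an adjunction in $\A$. Naturality of $\phi$ with respect to the counit says that the mate $\phi G(r)\to G'(r)\phi$ is the naturality isomorphism of $\phi$ at $r$. It is therefore invertible.
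\end{proof}

\subsection{Fibrations}\label{sub fib}

Let $Y:\C\to\CAT$ be a functor. The objects of $\int Y$ are pairs $(s,T)$ with $T\in Y(s)$, and
\begin{equation}\label{eq maps}
\Map((t,U),(s,T))\simeq\C(t,s)\times_{Y(s)}Y(s)_{/T},
\end{equation}
where $k\in\C(t,s)$ is sent to $Y(k)U$. An arrow is thus a pair $(k,\theta:Y(k)U\to T)$, and it is cocartesian exactly when $\theta$ is invertible. Under \eqref{eq maps}, composition with the cocartesian arrow $(s,T)\to(d,Y(g)T)$ is induced by $g\circ-$ and $Y(g)$.

\begin{remark}\label{rem dictionary}
Suppose that every $Y(k)$ has a right adjoint. By \eqref{eq maps}, an arrow $(k,\theta)$ is cartesian exactly when the adjoint $U\to Y(k)^RT$ of $\theta$ is invertible. So $\int Y\to\C$ is also a cartesian fibration, and the definitions above take the following form.
\begin{enumerate}[(i)]
\item A transformation $\phi$ is adjointable if and only if $\int\phi$ preserves cartesian arrows.
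\item Consider the squares
\begin{equation}\label{eq test}
\begin{tikzcd}[column sep=large]
e_{00} \arrow[r,"\text{cocart}"] \arrow[d,"\text{cart}"'] & e_{01} \arrow[d]\\
e_{10} \arrow[r,"\text{cocart}"'] & e_{11}
\end{tikzcd}
\end{equation}
in $\int Y$ which lie over pullback squares and have three sides as marked. The functor $Y$ is BC if and only if the right side of every such square is cartesian. Indeed, the map $U\to Y(k)^RT$ attached to the right side is the component of the mate at $e_{10}$.
\end{enumerate}
\end{remark}

\begin{lemma}\label{lem kan}
Let $q:\F\to\C$ be a cocartesian fibration, $\E$ a category over $\C$, and $\A\subset\E$ a coreflective full subcategory. Restriction to $\A$ is an equivalence onto $\Fun_{/\C}(\A,\F)$ from the full subcategory of $\Fun_{/\C}(\E,\F)$ on those functors which take coreflection arrows to cocartesian arrows. The dual statement holds for cartesian fibrations and reflective subcategories.
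\end{lemma}
\begin{proof}
The coreflection arrow of $e$ is a final object of $\A_{/e}$. So the functors in question are the $q$-left Kan extensions from $\A$, and these exist because $q$ has cocartesian lifts (\cite{HTT} 4.3.1.4 and 4.3.1.7). The claim is then the existence and uniqueness of relative Kan extensions, \cite{HTT} 4.3.2.15.
\end{proof}

We will also use cancellation (\cite{HTT} 2.4.1.7): if $v$ and $vu$ are cartesian then so is $u$, and dually for cocartesian arrows.

\section{The $2$-category of correspondences}\label{sec two}

In \ref{sub construction} we recall the definition of $2\Corr(\C)$ and prove three elementary facts about it. In \ref{sub corep} we deduce the property of its corepresentable functors on which the rest of the paper depends. Theorem \ref{thm two} is proved in \ref{sub univ}.

\subsection{Construction and basic properties}\label{sub construction}

\begin{construction}[\cite{GR}, \cite{HaugSpan}, \cite{Ste}]
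Let $\Tw[m]$ be the poset of pairs $0\leq a\leq b\leq m$, with an arrow $(a,b)\to(a',b')$ when $a\leq a'\leq b'\leq b$. Consider the functors $\Tw[m]\to\C$ which, for $b\geq a+2$, exhibit the value at $(a,b)$ as the pullback of the values at $(a,b-1)$ and $(a+1,b)$ over the value at $(a+1,b-1)$. Take as morphisms the transformations which are invertible at each $(a,a)$. As $m$ varies these categories form a complete Segal object in $\Cat$. This is the $2$-category $2\Corr(\C)$, which we abbreviate to $\Sp$. The projections $(a,b)\mapsto a$ induce the functor $\iota:\C\to\Sp$.
\end{construction}

Thus $\Sp$ has the same objects as $\C$, its Hom categories are
\[
\Sp(c,d)=\C_{/c}\times_\C\C_{/d},
\]
and composition is given by pullback. For $g:s\to d$ we write $g_!=\iota(g)$ for the span $s=s\to d$, and $g^!$ for the span $d\leftarrow s=s$. A span $c\xleftarrow{f}s\xrightarrow{g}d$ is the composite $g_!f^!$.

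\begin{lemma}\label{lem basic}
Let $f:s\to c$ and $g:s\to d$ be arrows of $\C$.
\begin{enumerate}[\normalfont(i)]
\item The functor $\iota:\C(c,d)\to\Sp(c,d)$ is fully faithful. Its image consists of the spans with invertible left leg.
\item The functor $g_!\circ-:\Sp(c,s)\to\Sp(c,d)$ preserves left legs, and $-\circ f^!:\Sp(s,d)\to\Sp(c,d)$ preserves right legs. Both induce equivalences on all slice categories.
\item The morphism $g^!$ is right adjoint to $g_!$.
\end{enumerate}
\end{lemma}
\begin{proof}
The projection $\Sp(c,d)\to\C_{/c}$ is a base change of $\C_{/d}\to\C$, hence a right fibration. The functor in (i) is the inclusion of its fiber over $\id_c$. This object is final, so $\{\id_c\}\to\C_{/c}$ is fully faithful, and (i) follows.

The apex of $g_!T$ is the pullback of the apex of $T$ along an identity. Hence $g_!\circ-$ is a functor between right fibrations over $\C_{/c}$. It is therefore itself a right fibration, and induces equivalences on slices. The case of $-\circ f^!$ is symmetric. This proves (ii).

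The map $g$ defines a $2$-cell $\epsilon:g_!g^!\to\id_d$, and the diagonal $s\to s\times_ds$ defines a $2$-cell $\eta:\id_s\to g^!g_!$. The two triangle composites are endomorphisms of $g_!$ and of $g^!$. Each of these spans has an invertible leg, so all of its endomorphisms are invertible. Now $\epsilon$ and $\eta$ give maps in both directions between $\Map(U,g^!T)$ and $\Map(g_!U,T)$. The two round trips are given by composition with whiskerings of the triangle composites, so they are equivalences. Hence the map given by $\epsilon$ is an equivalence for all $U$ and $T$, which means that $\epsilon$ is a counit.
\end{proof}

\subsection{Corepresentable functors}\label{sub corep}

\begin{notation}
For $c\in\C$ let $H_c=\Sp(c,\iota(-)):\C\to\CAT$, and let $p:\E_c\to\C$ be its unstraightening. By lemma \ref{lem basic} (iii), remark \ref{rem dictionary} applies to $H_c$. Put $1_c=(c,\id_c)\in\E_c$. Let $\A_c\subset\E_c$ be the full subcategory on the objects admitting a cartesian arrow to $1_c$. These are the objects $(t,h^!)$ for $h:t\to c$.
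\end{notation}

\begin{proposition}\label{prop core}
Let $c$ be an object of $\C$.
\begin{enumerate}[\normalfont(i)]
\item Every object of $\E_c$ receives a cocartesian arrow from an object of $\A_c$.
\item For $a\in\A_c$, the functor $\Map(a,-)$ takes cocartesian arrows of $\E_c$ to equivalences.
\item The object $1_c$ is final in $\A_c$, all arrows of $\A_c$ are cartesian, and $p$ induces an equivalence $(\A_c)_{/1_c}\simeq\C_{/c}$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (i), use the cocartesian arrow $(s,f^!)\to(d,g_!f^!)$.

We prove (ii) first for $a=1_c$. By \eqref{eq maps} and lemma \ref{lem basic} (i), the space $\Map(1_c,(s,T))$ is the full subcategory of $\Sp(c,s)_{/T}$ on those $U\to T$ for which $U$ has invertible left leg. Composition with the cocartesian arrow $(s,T)\to(d,g_!T)$ is the restriction of
\[
g_!\circ-:\Sp(c,s)_{/T}\to\Sp(c,d)_{/g_!T}.
\]
By lemma \ref{lem basic} (ii) this functor is an equivalence and does not change left legs. So it restricts to an equivalence of the two full subcategories.

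Now let $a=(t,h^!)$. The adjunction $h_!\dashv h^!$ induces an adjunction in $\Fun(\C,\CAT)$ with left adjoint $-\circ h^!:H_t\to H_c$ and right adjoint $-\circ h_!:H_c\to H_t$. By (A) we obtain an adjunction $L:\E_t\rightleftarrows\E_c:R$ in which $R$ preserves cocartesian arrows. Since $L(1_t)=a$, we have $\Map(a,-)\simeq\Map(1_t,R(-))$. Thus (ii) follows from the case already treated.

The same formula and lemma \ref{lem basic} (i) give
\[
\Map(a,1_c)\simeq\Map(1_t,(c,h_!))\simeq\C(t,c)_{/h},
\]
which is contractible. So $1_c$ is final in $\A_c$. The unique arrow $a\to1_c$ is cartesian by the definition of $\A_c$, and by cancellation so is every arrow of $\A_c$. Finally, $(\A_c)_{/1_c}$ is the category of cartesian arrows with target $1_c$, which $p$ maps equivalently to $\C_{/c}$.
\end{proof}

\begin{corollary}\label{cor BC}
The functors $H_c$ and $\iota$ are BC.
\end{corollary}
\begin{proof}
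Consider a square \eqref{eq test} in $\E_c$. Its right side is cartesian if, for every object $z$, the map
\[
\Map(z,e_{01})\to\Map(z,e_{11})\times_{\C(pz,pe_{11})}\C(pz,pe_{01})
\]
is an equivalence. If $a\to z$ is cocartesian then $\Map(z,-)\simeq\Map(a,-)\times_{\C(pa,p-)}\C(pz,p-)$, so the condition for $a$ implies the condition for $z$. By proposition \ref{prop core} (i) we may therefore assume that $z\in\A_c$.

By proposition \ref{prop core} (ii), and because the square lies over a pullback, the horizontal arrows of \eqref{eq test} now identify the displayed map with
\[
\Map(z,e_{00})\to\Map(z,e_{10})\times_{\C(pz,pe_{10})}\C(pz,pe_{00}).
\]
This is an equivalence since the left side of \eqref{eq test} is cartesian. Hence $H_c$ is BC.

Given a pullback square in $\C$ with lower left vertex $x$, the mate for $\iota$ is the component at $\id_x$ of the mate for $H_x$. So $\iota$ is BC as well.
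\end{proof}

\begin{proposition}\label{prop yoneda}
For $Y\in\BC(\C)$, evaluation at $\id_c$ is an equivalence $\Nat^\adj(H_c,Y)\to Y(c)$.
\end{proposition}
\begin{proof}
Put $\F=\int Y$. By proposition \ref{prop core} (i) and (ii), the subcategory $\A_c\subset\E_c$ is coreflective, and the coreflection arrows are the cocartesian arrows with source in $\A_c$. A functor $\E_c\to\F$ over $\C$ which takes these to cocartesian arrows preserves all cocartesian arrows, by (i) and cancellation. So (A) and lemma \ref{lem kan} show that restriction is an equivalence
\[
\Nat(H_c,Y)\simeq\Fun_{/\C}(\A_c,\F).
\]
By proposition \ref{prop core} (iii), $\{1_c\}$ is a reflective full subcategory of $\A_c$. By the dual of lemma \ref{lem kan} and cancellation, evaluation at $1_c$ identifies $Y(c)$ with the full subcategory of $\Fun_{/\C}(\A_c,\F)$ on the functors taking all arrows to cartesian arrows.

It remains to see that a functor $\phi:\E_c\to\F$ over $\C$ which preserves cocartesian arrows also preserves cartesian arrows if and only if it takes the arrows of $\A_c$ to cartesian arrows. One direction holds because the arrows of $\A_c$ are cartesian. For the other, let $e\to e_{11}$ be cartesian. Choose a cocartesian arrow $e_{10}\to e_{11}$ with $e_{10}\in\A_c$, and form the pullback of $pe_{10}\to pe_{11}\leftarrow pe$. Lift its left side to a cartesian arrow $e_{00}\to e_{10}$, and then its top side to a cocartesian arrow $e_{00}\to e_{01}$. The universal property of the latter completes these to a square \eqref{eq test}, whose left side lies in $\A_c$.

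Since $H_c$ is BC, the right side of this square is cartesian, so it is equivalent to the given arrow $e\to e_{11}$. The image of the square under $\phi$ is again of the form \eqref{eq test}. Since $Y$ is BC, its right side $\phi(e)\to\phi(e_{11})$ is cartesian.
\end{proof}

\subsection{The universal property}\label{sub univ}

We first treat the target $\CAT$, where the inverse to restriction can be written down. By corollary \ref{cor BC} and lemma \ref{lem restrict}, restriction along $\iota$ takes values in $\BC(\C)$.

\begin{lemma}\label{lem cat valued}
The functor $\iota^*:\Fun(\Sp,\CAT)\to\BC(\C)$ is an equivalence of $2$-categories.
\end{lemma}
\begin{proof}
Composing $\iota^*$ with the Yoneda embedding makes $c\mapsto H_c$ into a functor $\Sp^\op\to\BC(\C)$. Define
\[
E:\BC(\C)\to\Fun(\Sp,\CAT),\qquad E(Y)(c)=\Nat^\adj(H_c,Y).
\]
The functor $\iota^*$ and the transformation $\C(-,-)\to\Sp(\iota-,\iota-)$ induce, respectively, maps
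\begin{align*}
u&:\Nat(\Sp(c,-),G)\longrightarrow\Nat^\adj(H_c,\iota^*G)=(E\iota^*G)(c),\\
v&:(\iota^*EY)(c)=\Nat^\adj(H_c,Y)\longrightarrow\Nat(\C(c,-),Y).
\end{align*}
The first is natural in $c\in\Sp$ and $G\in\Fun(\Sp,\CAT)$. The second is natural in $c\in\C$ and $Y\in\BC(\C)$. Both commute with evaluation at $\id_c$. That evaluation is an equivalence on all four categories, by (B) and proposition \ref{prop yoneda}. Hence $u$ and $v$ are equivalences.

By (B), the source of $u$ is the identity functor of $\Fun(\Sp,\CAT)$, and the target of $v$ is the inclusion of $\BC(\C)$ in $\Fun(\C,\CAT)$. This inclusion is a monomorphism, so we obtain $E\iota^*\simeq\id$ and $\iota^*E\simeq\id$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm two}]
Consider the commutative square
\[
\begin{tikzcd}
\Map(\Sp,\D) \arrow[r] \arrow[d,"\iota^*"'] & \Map(\D^\op,\Fun(\Sp,\CAT)) \arrow[d,"\iota^*"]\\
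\Map(\C,\D) \arrow[r] & \Map(\D^\op,\Fun(\C,\CAT))
\end{tikzcd}
\]
whose horizontal maps send $F$ to $d\mapsto\D(d,F-)$. The Yoneda embedding of $\D$ is fully faithful, so these maps are embeddings. Their images consist of those $M$ for which $d\mapsto M(d)(c)$ is representable for every object $c$. Since $\iota$ is surjective on objects, the square is a pullback.

By lemma \ref{lem cat valued}, the right vertical map is an embedding onto the functors which factor through $\BC(\C)$. So the left vertical map is an embedding, and $F$ lies in its image if and only if $d\mapsto F^*\D(d,-)$ factors through $\BC(\C)$. This holds when $F$ is BC, by lemma \ref{lem restrict}. Conversely, every functor in the image is BC because $\iota$ is.
\end{proof}

\section{Higher categories of correspondences}\label{sec higher}

In \ref{sub ncorr} we recall the definition of $n\Corr(\C)$, and show that extending a functor from $\Sp$ to $n\Corr(\C)$ is a problem about one Hom category at a time. In \ref{sub higher BC} we show that the higher Beck-Chevalley condition can be checked on Hom categories as well. Theorem \ref{thm main} then follows by induction.

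\subsection{The $n$-category of correspondences}\label{sub ncorr}

\begin{construction}[\cite{Ste} section 4.1]
Let $\Cat_{\mathrm{pb}}$ be the category of categories with pullbacks and pullback preserving functors. Pullbacks in $\Sp(c,d)$ are computed on apexes and are preserved by composition. Thus $2\Corr$ is a functor from $\Cat_{\mathrm{pb}}$ to $\Cat_{\mathrm{pb}}$-enriched categories. It preserves finite products, and $\iota^2=\iota$ is natural in $\C$.

For $n\geq3$, the $n$-category $n\Corr(\C)$ is obtained from $\Sp$ by change of enrichment along $(n-1)\Corr$. This again defines a product preserving functor of $\C$. There is a natural functor $j:\Sp\to n\Corr(\C)$ which is the identity on the space of objects and is given on Homs by
\[
\iota^{n-1}:\Sp(c,d)\to(n-1)\Corr(\Sp(c,d)).
\]
One sets $\iota^n=j\iota$.
\end{construction}

\begin{lemma}\label{lem epi}\leavevmode
\begin{enumerate}[\normalfont(i)]
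\item Let $j:A\to B$ be a natural transformation of functors on a small category $I$, all of whose components are epimorphisms. Then $j$ is an epimorphism. A transformation $\phi:A\to D$ factors through $j$ if and only if each $\phi_x$ factors through $j_x$.
\item Let $j:\A\to\B$ be a functor of $n$-categories which is an equivalence on spaces of objects, and an epimorphism in $(n-1)\Cat$ on each Hom. Then $j$ is an epimorphism. A functor $G:\A\to\D$ factors through $j$ if and only if each $G_{x,y}:\A(x,y)\to\D(Gx,Gy)$ factors through $j_{x,y}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (C), the map $\Map(B,D)\to\Map(A,D)$ is a limit of the embeddings
\[
\Map(B(x),D(x'))\to\Map(A(x),D(x')).
\]
It is therefore an embedding, and $\phi$ lies in its image exactly when each composite $A(x)\to D(x)\to D(x')$ factors through $j_x$. This proves (i).

Since $(n-1)\Cat$ is cartesian closed, product with a fixed object is a left adjoint and so preserves epimorphisms. Hence finite products of epimorphisms are epimorphisms. In (ii), the components of $\underline\A\to\underline\B$ are finite products of the maps $j_{x,y}$, and those of the transformation defined by $G$ are the corresponding products of the maps $G_{x,y}$. By (D), the claim follows by applying (i) over each map on objects.
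\end{proof}

\subsection{Higher Beck-Chevalley conditions}\label{sub higher BC}

\begin{construction}[\cite{Ste} section 4.2]
Suppose that all four sides of a square \eqref{eq square} in an $n$-category $\D$ have right adjoints, and let $\gamma:d'\to e$ be its diagonal. The composites
\[
\alpha\beta'\beta'^R\alpha^R\xrightarrow{\alpha\epsilon_{\beta'}\alpha^R}\alpha\alpha^R\xrightarrow{\epsilon_\alpha}\id_e,
\qquad
\beta\alpha'\alpha'^R\beta^R\xrightarrow{\beta\epsilon_{\alpha'}\beta^R}\beta\beta^R\xrightarrow{\epsilon_\beta}\id_e
\]
are both counits for $\gamma$. Counits for $\gamma$ are the final objects in the category of pairs $(r,\gamma r\to\id_e)$, so they form a contractible space. The two triangles therefore glue canonically to a square
\[
\begin{tikzcd}
\gamma\gamma^R \arrow[r] \arrow[d] & \beta\beta^R \arrow[d,"\epsilon_\beta"]\\
\alpha\alpha^R \arrow[r,"\epsilon_\alpha"'] & \id_e
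\end{tikzcd}
\]
in $\D(e,e)$. We call it the \emph{counit square}.
\end{construction}

\begin{definition}
A square in $\D$ is \emph{$1$-fold right adjointable} if it is right adjointable in the underlying $2$-category. For $k\geq2$, it is \emph{$k$-fold right adjointable} if it is right adjointable and its counit square is $(k-1)$-fold right adjointable. A functor $\C\to\D$ satisfies the \emph{left $k$-fold Beck-Chevalley condition}, or \emph{is $k$-fold BC}, if it takes pullback squares to $k$-fold right adjointable squares.
\end{definition}

Functors preserve counit squares. By induction on $k$, they preserve $k$-fold right adjointable squares.

\begin{lemma}\label{lem counit}
If $Q$ is a pullback square in $\C$ with final vertex $s$, then the counit square of $\iota Q$ is a pullback square in $\Sp(s,s)$. Every pullback square in a category $\Sp(c,d)$ is the image of such a counit square under a functor of the form $T\mapsto g_!Tf^!$.
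\end{lemma}
\begin{proof}
Let $\pi:(\E_s)_{/1_s}\to\Sp(s,s)_{/\id}$ be cocartesian transport into the fiber over $s$. It is left adjoint to the inclusion, and its unit maps are cocartesian. Using proposition \ref{prop core} (iii), define
\[
\kappa:\C_{/s}\simeq(\A_s)_{/1_s}\xrightarrow{\ \pi\ }\Sp(s,s)_{/\id}.
\]
For $a,b\in(\A_s)_{/1_s}$, proposition \ref{prop core} (ii) gives equivalences
\[
\Map_{/1_s}(a,b)\simeq\Map_{/1_s}(a,\pi b)\simeq\Map_{/\id}(\pi a,\pi b),
\]
so $\kappa$ is fully faithful. It is essentially surjective by proposition \ref{prop core} (i). Hence it is an equivalence.

Regard a square $Q$ with final vertex $s$ as a square in $\C_{/s}$, and label its sides as in \eqref{eq square}. We claim that $\kappa(Q)$ is the counit square of $\iota Q$. By remark \ref{rem dictionary}, the cartesian arrow over $k$ whose target has second component $T$ is the pair $(k,\epsilon_{k_!}T)$. So the triangle of $Q$ formed by $\beta'$ and $\alpha$ lifts to the arrows $(\beta',\epsilon_{\beta'_!}\alpha^!)$ and $(\alpha,\epsilon_{\alpha_!})$. The functor $\pi$ takes these to
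\[
\alpha_!\beta'_!\beta'^!\alpha^!\xrightarrow{\alpha_!\epsilon_{\beta'_!}\alpha^!}\alpha_!\alpha^!\xrightarrow{\epsilon_{\alpha_!}}\id_s,
\]
and likewise for the other triangle. The two lifted triangles are glued along their diagonals in the contractible space of cartesian lifts of $\gamma$ with target $1_s$. That space is the space of counits for $\gamma_!$, so the claim follows.

Now let $S=g_!f^!$ be a span from $c$ to $d$ with apex $s$. By lemma \ref{lem basic} (ii), the composite
\[
\C_{/s}\xrightarrow{\ \kappa\ }\Sp(s,s)_{/\id}\xrightarrow{T\mapsto g_!Tf^!}\Sp(c,d)_{/S}
\]
is an equivalence. In any category, pullback squares with a given final vertex are the same as product diagrams in the slice over that vertex. So this equivalence matches pullback squares in $\C$ ending at $s$ with pullback squares in $\Sp(c,d)$ ending at $S$. This gives the second assertion, and the case $S=\id_s$ gives the first.
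\end{proof}

\begin{lemma}\label{lem local}
Let $n\geq3$ and let $G:\Sp\to\D$ be a functor to an $n$-category. Then $G\iota$ is $(n-1)$-fold BC if and only if every $G_{c,d}:\Sp(c,d)\to\D(Gc,Gd)$ is $(n-2)$-fold BC.
\end{lemma}
\begin{proof}
By corollary \ref{cor BC}, $G\iota$ is BC. So it is $(n-1)$-fold BC exactly when, for every pullback square $Q$ in $\C$, the functor $G$ takes the counit square of $\iota Q$ to an $(n-2)$-fold right adjointable square. By the first part of lemma \ref{lem counit}, this holds if every $G_{s,s}$ is $(n-2)$-fold BC.

Conversely, suppose that it holds. By the second part of lemma \ref{lem counit}, $G_{c,d}$ takes any pullback square to the image of an $(n-2)$-fold right adjointable square under a functor
\[
\D(Gs,Gs)\to\D(Gc,Gd),\qquad T\mapsto G(g_!)\,T\,G(f^!).
\]
This is a functor of $(n-1)$-categories, so the image is again $(n-2)$-fold right adjointable.
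\end{proof}

\begin{proof}[Proof of theorem \ref{thm main}]
We use induction on $n$, for all $\C$ at once. The case $n=2$ is theorem \ref{thm two}. Let $n\geq3$, and factor restriction along $\iota^n$ as
\[
\Map(n\Corr(\C),\D)\xrightarrow{\ j^*\ }\Map(\Sp,\D)\xrightarrow{\ \iota^*\ }\Map(\C,\D).
\]
By theorem \ref{thm two} for the $2$-category underlying $\D$, the map $\iota^*$ is an embedding onto the BC functors. These include all $(n-1)$-fold BC functors.

By the inductive hypothesis for the categories $\Sp(c,d)$, each $j_{c,d}$ is an epimorphism in $(n-1)\Cat$, and the functors which factor through it are those that are $(n-2)$-fold BC. By lemma \ref{lem epi} (ii), the map $j^*$ is an embedding onto those $G$ for which every $G_{c,d}$ is $(n-2)$-fold BC. By lemma \ref{lem local}, these are the $G$ for which $G\iota$ is $(n-1)$-fold BC. Hence the composite is an embedding onto the $(n-1)$-fold BC functors.
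\end{proof}

Suppose finally that $\C$ is symmetric monoidal and that $\otimes:\C\times\C\to\C$ preserves pullbacks, as happens for the cartesian structure on a category with finite limits. Since $n\Corr$ preserves finite products, $\iota^n$ is then a symmetric monoidal functor.

\begin{corollary}\label{cor monoidal}
Let $\D$ be a symmetric monoidal $n$-category. Restriction along $\iota^n$ identifies the space of symmetric monoidal functors $n\Corr(\C)\to\D$ with the space of symmetric monoidal functors $\C\to\D$ which are $(n-1)$-fold BC.
\end{corollary}
\begin{proof}
Regard symmetric monoidal $n$-categories as a full subcategory of the category of functors from finite pointed sets to $n\Cat$. The components of $\iota^n$ are then its finite powers, which are epimorphisms by theorem \ref{thm main}. The components of a symmetric monoidal functor $\C\to\D$ are likewise the powers of its underlying functor. The claim follows from lemma \ref{lem epi} (i) and theorem \ref{thm main}.
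\end{proof}

\end{document}
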